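\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def \mcr {{\mathscr R}}
\def \mcg {{\mathscr G}}
\def \mcb {{\mathscr B}}
\def \mcl {{\mathcal L}}
\def \mcu {{\mathcal U}}
\def \mbr {{\mathbb R}}
\def \mbc {{\mathbb C}}
\def \eps {\epsilon}
\def \la {\lambda}
\def \p {\partial}
\def \tilde {\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Polychromatic X-ray tomography with an unknown spectrum]{Uniqueness in polychromatic X-ray tomography with an unknown spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether beam hardening artifacts can be removed when neither the source spectrum nor the materials are known. For generic tissue, we prove that one planar scan determines the spectrum and the attenuation coefficient at every energy, in the presence of arbitrary piecewise smooth inclusions with arbitrary energy dependence. Without genericity, we show that the outer edge of the object determines the spectrum. This gives uniqueness for objects made of one material and, under an explicit condition, for tissue containing a homogeneous metal object, convex or not.
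\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
An X-ray tube emits photons of many energies $E$, and an ordinary detector adds up their contributions. Soft tissue of density $f(x)$ has attenuation coefficient $m(E)f(x)$, where $m$ is strictly decreasing in the diagnostic range. As in Gu and Dogand\v zi\'c \cite{GD}, we use $m$ itself to label the energy. We write the attenuation coefficient of a planar object as
\begin{equation}\label{eq-mu}
\mu(x,m)=mf(x)+g(x,m),\qquad x\in\mbr^2,
\end{equation}
where $g$ accounts for bone, metal and any other material. By the Beer--Lambert law, the normalized intensity measured along a line $L$ is
\begin{equation}\label{eq-data}
I(L)=\int e^{-\mcr\mu(L,m)}\,d\nu(m).
\end{equation}
Here $\mcr$ is the Radon transform in $x$, and the probability measure $\nu$ is the spectrum of the source, weighted by the response of the detector. Multiplying $m$ by a constant and dividing $f$ by it only relabels the energies, so we normalize $\nu$ to have mean one.

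Filtered backprojection treats $-\ln I$ as a Radon transform. In general it is not one, and the reconstruction shows streaks. Behind every attempt to remove them lies a uniqueness question: \emph{does $I$ determine $\mu$?} We study it in the blind setting, where $\nu$ is also unknown. The following is a special case of our main result.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\mbr^2$ be bounded, open and connected, and let $r\ge0$ be an integer. For all $f$ in a dense $G_\delta$ subset of $C^r_0(\Omega)$, the following holds. For every spectrum $\nu$ and every piecewise smooth $g$ vanishing outside $\Omega$, the data $I$ determine both $\nu$ and $\mu(x,m)$, among all objects supported in $\overline\Omega$.
\end{theorem}

The terms are defined in Section \ref{sec-state}. There is no restriction on the number of materials, their dependence on energy, or the convexity of the regions they occupy. A function of three variables is thus recovered from a function of two. This is possible because a generic $f$ is less regular than $g$, and it fails for some smooth $f$. For piecewise smooth objects we prove two further results, Theorems \ref{thm-edge} and \ref{thm-metal}, which involve no genericity.

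The microlocal study of beam hardening began with Park, Choi and Seo \cite{PCS}. In their model the tissue is independent of energy, and the sinogram contains an extra term $F(\mcr\chi_D)$, where $D$ is the metal region. Palacios, Uhlmann and Wang \cite{PUW} found the strength of the streaks. Wang and Zou \cite{WZ}, whose paper is our starting point, treated non-convex $D$. They showed that streaks are confined to double tangents and inflection tangents. Katsevich \cite{Ka} computed the leading singularity of the streaks in the full polychromatic model, and Webber and Katsevich \cite{WK} studied cone beam data. These works describe the artifacts produced by a given object.

The closest result on the inverse problem is due to Wang \cite{Wa}. In the model of \cite{PCS}, he showed that the streaks determine a polynomial $F$ when the tissue is smooth and $D$ is a given union of two strictly convex sets. For the model \eqref{eq-data}, the usual approach is to measure with several known spectra \cite{AM,BT}. Chen and Pananjady \cite{CP} proved injectivity for a discrete version with known spectral weights and specially designed measurement vectors, and left the case of line integrals open. Blind correction from one scan is done numerically in \cite{Ab,GD,VG}. We know of no earlier uniqueness theorem for it, even for one material.

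Our proof of Theorem \ref{thm-main} uses streaks as a source of information, an idea which in this context comes from \cite{Wa}; see also \cite{KLU}. We show that for generic $f$, every nonlinear function of $\mcr f$ creates singularities that the Radon transform of a compactly supported function cannot have. It follows that the tissue acts as a filter of rapidly varying thickness, which separates the energies. Artificial filters have been used for this purpose \cite{LFB}, and roughness was used to replace many measurements by one in \cite{HLO}. The results without genericity rest on a different observation. The square root singularity of the data at an edge determines the curve $z\mapsto(\Phi(z),\Phi(-z))$, where $\Phi$ is the Laplace transform of $\nu$. Classical theorems on entire functions then show that this curve determines $\nu$.

Section \ref{sec-state} contains the precise statements, and Section \ref{sec-radon} collects facts about the Radon transform. We study the streaks of generic tissue in Section \ref{sec-streak} and prove the main theorem in Section \ref{sec-recover}. Edges and homogeneous metal objects are treated in Sections \ref{sec-edge} and \ref{sec-metal}. We close with examples of non-uniqueness in Section \ref{sec-ex}.

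\section{Statement of the main results}\label{sec-state}
A \emph{spectrum} is a probability measure $\nu$ with compact support in $(0,\infty)$ and $\int m\,d\nu=1$. We call $g$ \emph{piecewise smooth} if it is a finite sum
\begin{equation}\label{eq-g}
g(x,m)=\sum_j\chi_{D_j}(x)\,g_j(x,m)
\end{equation}
of the following kind. Each $D_j$ is a bounded open set whose boundary consists of finitely many disjoint piecewise smooth Jordan curves. Each $g_j$ is a real Borel function, smooth in $x$, and each of its $x$-derivatives of order $\ge0$ is bounded on $\mbr^2\times\supp\nu$. The sets $D_j$ may overlap.

An \emph{object} is a triple $(\nu,f,g)$, where $\nu$ is a spectrum, $f$ is real, bounded, measurable and compactly supported, and $g$ is piecewise smooth. Its attenuation coefficient $\mu$ and its data $I$ are given by \eqref{eq-mu} and \eqref{eq-data}. A second object is marked by tildes. Two objects \emph{have the same data} if $I=\tilde I$ for almost every line.

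The splitting \eqref{eq-mu} is not unique, since a piecewise smooth part of $f$ can be moved into $g$. In particular, jumps of the tissue density can be included in $g$. We denote by $C_0^r(\Omega)$ the closure of the real functions in $C_c^\infty(\Omega)$ in the $C^r$ norm. Our main result is the following.

\begin{theorem}\label{thm-generic}
Let $\Omega\subset\mbr^2$ be a nonempty bounded open set with convex hull $K$, and suppose that every line meeting $K$ meets $\Omega$. For each integer $r\geq0$ there is a dense $G_\delta$ set $\mcg\subset C_0^r(\Omega)$ with the following property. Let $(\nu,f,g)$ and $(\tilde\nu,\tilde f,\tilde g)$ be objects such that $f\in\mcg$ and $\mu,\tilde\mu$ vanish outside $\overline K$. If they have the same data, then
\[
\nu=\tilde\nu,\qquad \mu=\tilde\mu\quad\text{almost everywhere with respect to }dx\,d\nu .
\]
\end{theorem}

The set $\mcg$ depends only on $\Omega$ and $r$, and the second object need not be generic. The condition on lines holds when $\Omega$ is connected, which gives Theorem \ref{thm-main}. It also holds when $\Omega$ is a connected body with a compact set of inclusions removed. If $\tilde\mu\geq0$, the condition on its support is automatic, because $\tilde I=I=1$ on lines missing $\overline K$.

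For the other two results we use the following assumptions.
\begin{enumerate}
\item[(A1)] The functions $f$ and $g$ vanish outside a nonempty bounded open set $\Omega$ with smooth boundary. In a neighborhood of $\p\Omega$ we have $g=0$, and $f$ agrees on $\Omega$ with a smooth positive function.
\item[(A2)] We have $g=k(m)\chi_D(x)$ with $k$ bounded. Here $D$ is open, possibly empty, $\overline D\subset\Omega$, and $\p D$ is smooth and contains no line segment. The density $f$ vanishes in $D$, and
\[
0\le f\le M,\qquad k(m)>Mm\quad\text{for $\nu$-almost every }m.
\]
There is a finite union $\Gamma\supset\p\Omega\cup\p D$ of disjoint smooth Jordan curves such that, on each component of $\mbr^2\setminus\Gamma$, $f$ agrees with a function in $C^\infty(\mbr^2)$.
\item[(A3)] If $D\neq\emptyset$, no finite set contains the value of $\mcr f$ on the supporting line of $D$ with outer normal $\theta$ for almost every $\theta\in\mathbb S^1$.
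\end{enumerate}
In (A2), the constant $M$ is a threshold that separates metal from tissue. When $\mcr f$ is continuous, (A3) only says that $\mcr f$ is not constant on the supporting lines of $D$. It excludes, for instance, a metal disk at the center of a radial body.

\begin{theorem}\label{thm-edge}
If two objects satisfy \textup{(A1)} and have the same data, then $\nu=\tilde\nu$. If moreover $g=\tilde g=0$, then $f=\tilde f$ almost everywhere.
\end{theorem}

\begin{theorem}\label{thm-metal}
Suppose that two objects satisfy \textup{(A1)} and \textup{(A2)} with the same $M$, and that the first satisfies \textup{(A3)}. If they have the same data, then $\nu=\tilde\nu$, $D=\tilde D$ and $f=\tilde f$ almost everywhere. If $D\neq\emptyset$, then also $k=\tilde k$ almost everywhere with respect to $\nu$.
\end{theorem}

The sets $\Omega$, $D$, $\Gamma$ are not assumed to be the same for the two objects, and $D$ may be non-convex, disconnected or multiply connected. All three theorems concern exact data. We prove no stability estimate, and we do not know whether (A3) can be dropped.

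\section{The Radon transform near regular and tangent lines}\label{sec-radon}
Let $\mcl$ be the space of lines in $\mbr^2$. We use local coordinates $(s,\phi)$ for the line $\{x\cdot\theta=s\}$, where $\theta=(\cos\phi,\sin\phi)$, and we put $\theta^\perp=(-\sin\phi,\cos\phi)$. A \emph{rectangle} in $\mcl$ is a product of small open intervals in these coordinates.

We need two standard facts, see \cite[Chapter I]{He}. The first is the support theorem. If $h$ is integrable with compact support and $\mcr h=0$ for almost every line missing a compact convex set $C$, then $h=0$ almost everywhere outside $C$. In particular $\mcr$ is injective on such functions. Second, every even $b\in C^\infty(\mbr)$ supported in $[-a,a]$ equals $\mcr\rho$ for a smooth radial $\rho$ supported in $\{|x|\le a\}$, and
\begin{equation}\label{eq-abel}
\hat\rho(\xi)=\hat b(|\xi|),\qquad \rho(x)=-\frac1\pi\int_{|x|}^\infty\frac{b'(s)}{\sqrt{s^2-|x|^2}}\,ds .
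\end{equation}

\subsection{Regular lines}
A line is \emph{regular} for the function \eqref{eq-g} if it avoids the corners of each $\p D_j$ and meets $\p D_j$ transversally. Regular lines form an open set. This set has full measure, because by Sard's theorem for the Gauss map, almost every direction has only finitely many tangent lines.

Near a regular line, $L\cap D_j$ is a finite union of intervals whose end points depend smoothly on $L$. Hence $\mcr g(L,m)$ is smooth in $L$ on the regular lines, with derivatives locally bounded uniformly in $m$. For an object $(\nu,f,g)$ we set
\begin{equation}\label{eq-Phi}
\Phi(z)=\int e^{-mz}\,d\nu(m),\qquad \Phi_L(z)=\int e^{-mz-\mcr g(L,m)}\,d\nu(m).
\end{equation}
Thus $I(L)=\Phi_L(\mcr f(L))$. Each $\Phi_L$ is entire, has negative derivative on $\mbr$, and maps $\mbr$ onto $(0,\infty)$. On the regular lines, $\Phi_L(z)$ is jointly smooth in $(L,z)$.

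\subsection{Tangent lines}\label{sec-tangent}
Let a smooth curve have curvature $\kappa\neq0$ at $p$. In suitable Cartesian coordinates centered at $p$, it is the graph $y_2=q(y_1)$ with $q(0)=q'(0)=0$ and $q''(0)=|\kappa|$. We call the part of $\{y_2>q(y_1)\}$ near $p$ the \emph{inner side}, and we write $L_t=\{y_2=t\}$ and $t_+=\max(t,0)$.

\begin{lemma}\label{lm-chord}
Let $\psi$ be smooth near $p$. For small $t$, the integral of $\psi$ over the part of $L_t$ on the inner side equals $W(\sqrt{t_+})$. Here $W$ is smooth and odd, and $W'(0)=2\sqrt{2/|\kappa|}\,\psi(p)$.
\end{lemma}
\begin{proof}
By the Morse lemma there is a smooth function $Y$ with $Y(0)=0$, $Y'(0)=\sqrt{2/|\kappa|}$ and $q(Y(\tau))=\tau^2$. Take
\[
W(\tau)=\int_{Y(-\tau)}^{Y(\tau)}\psi(y_1,\tau^2)\,dy_1 .\qedhere
\]
\end{proof}

Let $\Sigma$ be a nonempty finite union of disjoint smooth Jordan curves, with convex hull $C$. We call $\phi$ \emph{good for $\Sigma$} if the supporting line of $C$ with outer normal $\theta$ meets $\Sigma$ at a single point $p$, and the curvature at $p$ is nonzero. Almost every $\phi$ is good. Indeed, the first condition holds wherever the support function is differentiable, and the second holds almost everywhere by Sard's theorem.

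For good $\phi$, the contact points of nearby supporting lines fill an arc of $\Sigma$ around $p$. So $C$ coincides near $p$ with the closure of the inner side. For small $t>0$, the set $L_t\cap C$ is then the short chord appearing in Lemma \ref{lm-chord}.

\section{Generation of streaks in generic tissue}\label{sec-streak}
We begin with a local form of the fact that $\int\mcr h(s,\phi)\,ds$ does not depend on $\phi$.

\begin{definition}
A locally integrable function $v$ on an open set $\mcu\subset\mcl$ is \emph{consistent} if $\phi\mapsto\int\chi v\,ds$ is smooth for every $\chi\in C_c^\infty(\mcu)$ supported in a rectangle.
\end{definition}

If $h$ is integrable with compact support, then $\mcr h$ is consistent, since
\begin{equation}\label{eq-consistent}
\int\chi(s,\phi)\,\mcr h(s,\phi)\,ds=\int\chi(x\cdot\theta,\phi)\,h(x)\,dx .
\end{equation}
A function that is not consistent has $\pm d\phi$ in its wave front set at some line. Under the canonical relation of $\mcr$, this covector corresponds to the point at infinity of that line. One may think of it as a streak that extends beyond any bounded object.

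Fix a nonempty bounded open set $\Omega$ and an integer $r\ge0$. Let $\mcl_\Omega$ be the open set of lines meeting $\Omega$. Note that $\mcr f$ is continuous for $f\in C_0^r(\Omega)$.

\begin{prop}\label{prop-streak}
There is a dense $G_\delta$ set $\mcg\subset C_0^r(\Omega)$ with the following property. Let $f\in\mcg$, let $\mcu\subset\mcl_\Omega$ be open, and let $F\in C^\infty(\mcu\times\mbr)$ be real. If $L\mapsto F(L,\mcr f(L))$ is consistent on $\mcu$, then
\[
\p_z^jF(L,\mcr f(L))=0\qquad\text{for all }L\in\mcu\text{ and all }j\geq2 .
\]
\end{prop}

The proof uses the interaction of two small ripples placed at two points of a line. Given $L_0\in\mcl_\Omega$, choose distinct points $x_1,x_2\in L_0$ and $\delta>0$ such that the closed disks of radius $2\delta$ about $x_1$ and $x_2$ lie in $\Omega$. Put
\[
d_j(s,\phi)=s-x_j\cdot\theta,\qquad \omega(\phi)=d_1-d_2=(x_2-x_1)\cdot\theta .
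\]
At $L_0$ we have $d_1=d_2=0$ and $|\omega'|=|x_2-x_1|$. So $L_0$ lies in a rectangle $Q$ on which
\begin{equation}\label{eq-Q}
|d_1|<\delta,\qquad |d_2|<\delta,\qquad \omega'\neq0 .
\end{equation}
Countably many such rectangles cover $\mcl_\Omega$. In each of them, fix countably many nonzero functions $0\le\chi\in C_c^\infty(Q)$ such that every nonempty open subset of $Q$ contains the support of one of them. Each $\chi$ comes with its own $x_1,x_2,\delta$. For $\la\ge1$ define
\[
T_\la(f,F)=\iint\chi(s,\phi)\,F(s,\phi,\mcr f(s,\phi))\,e^{-i\la\omega(\phi)}\,ds\,d\phi .
\]

Let $N=2r+5$. For an integer $n\ge1$, let $\mcb(\chi,n)$ be the set of $f\in C_0^r(\Omega)$ for which there is a real function $F$ on $\mbr^3$ satisfying
\begin{equation}\label{eq-bad}
\begin{gathered}
\|F\|_{W^{N+2,\infty}}\le n,\qquad F_{zz}(L,\mcr f(L))\geq\frac1n\ \text{ on }\supp\chi,\\
|T_\la(f,F)|\le n\la^{-N}\ \text{ for all }\la\geq1 .
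\end{gathered}
\end{equation}

\begin{lemma}\label{lm-bad}
The set $\mcb(\chi,n)$ is closed and has empty interior.
\end{lemma}
\begin{proof}
Let $f_i\in\mcb(\chi,n)$ converge to $f$, and let $F_i$ be corresponding functions. Then $\mcr f_i\to\mcr f$ uniformly. By the Arzel\`a--Ascoli theorem, a subsequence of the $F_i$ converges in $C^{N+1}_{\rm loc}$ to some $F$ with $\|F\|_{W^{N+2,\infty}}\le n$. The other conditions in \eqref{eq-bad} pass to the limit, so the set is closed.

Suppose that it has an interior point $f$. By density we may take $f\in C_c^\infty(\Omega)$, so that $u=\mcr f$ is smooth. Choose an even $b\in C_c^\infty((-2\delta,2\delta))$ equal to $1$ on $[-\delta,\delta]$. Let $\rho_\la$ be the radial function with $\mcr\rho_\la=b(s)\cos\la s$. By \eqref{eq-abel},
\[
\hat\rho_\la(\xi)=\tfrac12\big(\hat b(|\xi|-\la)+\hat b(|\xi|+\la)\big).
\]
Integrating $(1+|\xi|)^r|\hat\rho_\la|$ over $\mbr^2$ gives $\|\rho_\la\|_{C^r}\le C\la^{r+1}$. Set
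\[
\eps=\la^{-r-2},\qquad f_\la(x)=f(x)+\eps\rho_\la(x-x_1)+\eps\rho_\la(x-x_2).
\]
Then $f_\la\in C_c^\infty(\Omega)$ and $f_\la\to f$ in $C^r$. Hence $f_\la\in\mcb(\chi,n)$ for large $\la$. Let $F$ be a function satisfying \eqref{eq-bad} for $f_\la$. It may depend on $\la$, but the constants below depend on $F$ only through $n$.

By \eqref{eq-Q}, on $Q$ we have $\mcr f_\la=u+\eps v$ with $v=\cos\la d_1+\cos\la d_2$. Therefore
\begin{equation}\label{eq-taylor}
F(L,\mcr f_\la)=F(L,u)+\eps F_z(L,u)\,v+\tfrac12\eps^2F_{zz}(L,u)\,v^2+O(\eps^3).
\end{equation}
We compute the contribution of each term to $T_\la(f_\la,F)$. The first contributes $O(\la^{-N})$, by $N$ integrations by parts in $\phi$. The second involves the phases $\la(\pm d_j-\omega)$, whose $s$-derivatives are $\pm\la$. Integrating by parts in $s$, we see that it contributes $O(\eps\la^{-N})$.

For the third term we use
\[
v^2=1+\tfrac12\cos2\la d_1+\tfrac12\cos2\la d_2+\cos\la(d_1+d_2)+\cos\la\omega .
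\]
Thus $v^2e^{-i\la\omega}$ is the constant $\frac12$ plus a linear combination of exponentials. The phase of each exponential either has $s$-derivative $\pm2\la$, or equals $-\la\omega$ or $-2\la\omega$. One integration by parts shows that each contributes $O(\eps^2/\la)$.

Since $\la^{-N}=\eps^2/\la$ and $\eps^3\le\eps^2/\la$, we obtain
\[
T_\la(f_\la,F)=\frac{\eps^2}4\iint\chi\,F_{zz}(L,u)\,ds\,d\phi+O(\eps^2/\la).
\]
On $\supp\chi$ we have $F_{zz}(L,u)\geq1/n-O(\eps)$. Hence $|T_\la(f_\la,F)|\geq c\,\eps^2$ for large $\la$, with $c>0$ independent of $\la$. But \eqref{eq-bad} gives $|T_\la(f_\la,F)|\le n\eps^2/\la$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-streak}]
Let $\mcg$ be the complement of the union of the countably many sets $\mcb(\chi,n)$. By Lemma \ref{lm-bad} and Baire's theorem, it is a dense $G_\delta$ set. Let $f,\mcu,F$ be as in the statement.

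Suppose that $F_{zz}(L,\mcr f(L))\neq0$ somewhere. After changing the sign of $F$ if necessary, this continuous function is positive on the support of one of our functions $\chi$, with $\supp\chi\subset\mcu$. Multiply $F$ by a compactly supported cutoff equal to $1$ near the graph of $\mcr f$ over $\supp\chi$. By consistency, $\int\chi F(L,\mcr f)\,ds$ is a smooth compactly supported function of $\phi$. As $\omega'\neq0$, the integral $T_\la(f,F)$ is rapidly decreasing in $\la$. So $f\in\mcb(\chi,n)$ for large $n$, contrary to $f\in\mcg$. This proves the case $j=2$.

Now suppose that $H=\p_z^jF$ vanishes on the graph of $\mcr f$ over $\mcu$. Then $H^2(L,\mcr f(L))=0$ is consistent. Applying the case $j=2$ to $H^2$, we find on the graph that $0=\p_z^2(H^2)=2H_z^2$. The claim follows by induction.
\end{proof}

\section{Recovery of the attenuation at all energies}\label{sec-recover}
\begin{proof}[Proof of Theorem \ref{thm-generic}]
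We take $\mcg$ from Proposition \ref{prop-streak}. Let $\mcu$ be the set of lines in $\mcl_\Omega$ that are regular for both $g$ and $\tilde g$. It is open and has full measure in $\mcl_\Omega$. With the notation \eqref{eq-Phi}, define
\[
F(L,z)=\tilde\Phi_L^{-1}(\Phi_L(z)),\qquad (L,z)\in\mcu\times\mbr .
\]
This function is smooth, and it is real analytic and strictly increasing in $z$. Equality of the data means that
\[
F(L,\mcr f(L))=\mcr\tilde f(L)\qquad\text{for almost every }L\in\mcu .
\]
The right side is consistent by \eqref{eq-consistent}. By Proposition \ref{prop-streak}, all $z$-derivatives of $F$ of order at least two vanish at $z=\mcr f(L)$. Analyticity gives
\[
F(L,z)=a(L)z+b(L),\qquad a(L)>0 .
\]

Hence $\Phi_L(z)=\tilde\Phi_L(a(L)z+b(L))$ for all real $z$. A compactly supported measure is determined by its Laplace transform. So $e^{-\mcr g(L,m)}d\nu(m)$ is the image of $e^{-mb(L)-\mcr\tilde g(L,m)}d\tilde\nu(m)$ under the map $m\mapsto a(L)m$. Comparing supports, we see that
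\[
a(L)=\frac{\max\supp\nu}{\max\supp\tilde\nu}
\]
is a constant $a$.

Let $\nu'$ be the image of $\tilde\nu$ under $m\mapsto am$, and put $\mu'(x,m)=\tilde\mu(x,m/a)$. We have shown that
\[
e^{-\mcr g(L,m)}\,d\nu(m)=e^{-mb(L)/a-\mcr\tilde g(L,m/a)}\,d\nu'(m).
\]
Multiply this by $e^{-m\mcr f(L)}$ and use $a\mcr f+b=\mcr\tilde f$. We obtain the equality of measures
\begin{equation}\label{eq-resolved}
e^{-\mcr\mu(L,m)}\,d\nu(m)=e^{-\mcr\mu'(L,m)}\,d\nu'(m)
\end{equation}
for almost every $L\in\mcl_\Omega$. By the hypothesis on $\Omega$, this means for almost every line meeting $K$.

The length of $L\cap K$ is continuous on the lines meeting $K$. It takes arbitrarily small values, as one sees by cutting off an exposed point of $\overline K$. So \eqref{eq-resolved} holds along a sequence of lines for which this length tends to zero. Since $\mu$ and $\mu'$ are bounded and vanish outside $\overline K$, both densities in \eqref{eq-resolved} tend to $1$ uniformly along the sequence. Therefore $\nu=\nu'$.

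The means of $\nu$ and $\nu'$ are $1$ and $a$. Hence $a=1$, $\nu=\tilde\nu$ and $\mu'=\tilde\mu$. Now \eqref{eq-resolved} and Fubini's theorem show that, for $\nu$-almost every $m$, we have $\mcr\mu(\cdot,m)=\mcr\tilde\mu(\cdot,m)$ on almost every line meeting $K$. Both sides vanish on lines missing $\overline K$. Injectivity of $\mcr$ completes the proof.
\end{proof}

\begin{remark}
The left side of \eqref{eq-resolved} is what a detector with perfect energy resolution would record. The proof thus shows that, for generic tissue, an ordinary scan already determines these data.
\end{remark}

\section{Determination of the spectrum from an edge}\label{sec-edge}
We use two classical theorems on entire functions. The first is due to P\'olya \cite{Po}: if $\Lambda$ and $\gamma$ are entire, $\gamma$ is not a polynomial, and $\Lambda\circ\gamma$ has finite order, then $\Lambda$ has order zero. The second is due to Wiman, see \cite[Chapter 3]{Bo}: if $\Lambda$ is entire, non-constant and of order less than $1/2$, then $\min_{|\zeta|=R}|\Lambda(\zeta)|$ is unbounded as $R\to\infty$.

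\begin{lemma}\label{lm-odd}
Let $\Lambda$ and $\gamma$ be non-constant entire functions, with $\gamma$ odd. If $\Lambda\circ\gamma$ has finite order and is bounded on $\mbc_+=\{\operatorname{Re}z\geq0\}$, then $\gamma$ is linear.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ is not a polynomial. Then $\Lambda$ has order zero. The set $\gamma(\mbc_+)$ is connected and contains $0$, and $\Lambda$ is bounded on it. By Wiman's theorem it misses some circle about the origin, so it is bounded. As $\gamma$ is odd, it is bounded on $\mbc$, a contradiction.

Suppose that $\gamma$ is a polynomial of degree $d\geq3$. For large $|\zeta|$, the arguments of the $d$ solutions of $\gamma(z)=\zeta$ are spaced by $2\pi/d+o(1)$. So one of the solutions lies in $\mbc_+$. Hence $\Lambda$ is bounded, again a contradiction.
\end{proof}

\begin{prop}\label{prop-laplace}
Let $\Phi,\tilde\Phi$ be the Laplace transforms of two spectra. If the holomorphic germ $G=\tilde\Phi^{-1}\circ\Phi$ at $0$ is odd, then the spectra are equal.
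\end{prop}
\begin{proof}
The functions $\Phi$ and $\tilde\Phi$ are entire of order at most one, are bounded on $\mbc_+$, and have derivative $-1$ at $0$. Define maps $\mbc\to\mbc^2$ by
\[
\Psi(z)=(\Phi(z),\Phi(-z)),\qquad \tilde\Psi(z)=(\tilde\Phi(z),\tilde\Phi(-z)).
\]
Since $G$ is odd, $\tilde\Psi\circ G=\Psi$ near $0$. So the two maps parametrize the same germ of a curve, which we denote by $o$.

We recall Weierstrass's construction of the analytic continuation of a curve, see \cite[\S\S2--3]{We}. The germs of irreducible analytic curves in $\mbc^2$ form a disjoint union of Riemann surfaces. The map $\beta=(\beta_1,\beta_2)$ that sends a germ to its base point is holomorphic. Every non-constant holomorphic map $\mbc\to\mbc^2$ has a unique holomorphic lift through $\beta$.

Let $S$ be the component containing $o$. The lifts of $\Psi$ and $\tilde\Psi$ are non-constant maps $\mbc\to S$ that send $0$ to $o$. The surface $S$ is not compact, because $\beta_1$ is not constant on it. Its universal cover is not the disk, by Liouville's theorem. So there is a holomorphic covering map $P:\mbc\to S$ with $P(0)=o$. Lifting once more, we find entire functions $\gamma,\tilde\gamma$ vanishing at $0$ such that
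\[
\Phi=\Lambda\circ\gamma,\qquad\tilde\Phi=\Lambda\circ\tilde\gamma,\qquad\text{where }\Lambda=\beta_1\circ P .
\]
In particular $\gamma'(0)\neq0$ and $\tilde\gamma'(0)\neq0$.

Let $\sigma$ interchange the two coordinates of $\mbc^2$. It acts on germs of curves, and $\sigma\Psi(z)=\Psi(-z)$. So it fixes $o$ and induces an automorphism of $S$. This lifts to an automorphism $\zeta\mapsto c\zeta$ of $\mbc$. By uniqueness of lifts, $\gamma(-z)=c\gamma(z)$ and $\tilde\gamma(-z)=c\tilde\gamma(z)$. Differentiating at $0$ gives $c=-1$.

Thus $\gamma$ and $\tilde\gamma$ are odd, and by Lemma \ref{lm-odd} they are linear. Since $\Phi'(0)=\tilde\Phi'(0)$, they are equal. Hence $\Phi=\tilde\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-edge}]
Choose $\phi$ good for both $\p\Omega$ and $\p\tilde\Omega$, and such that $I(s,\phi)=\tilde I(s,\phi)$ for almost every $s$. Let $(s_0,\phi)$ be the supporting line of $\Omega$. Then $I(s,\phi)=1$ for $s>s_0$. By (A1) and Lemma \ref{lm-chord},
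\[
I(s_0-\tau^2,\phi)=\Phi(W(\tau))<1\qquad\text{for small }\tau>0,
\]
where $W$ is smooth and odd with $W'(0)>0$. The same holds for the second object, so the two supporting lines coincide.

By continuity, $\Phi(W(\tau))=\tilde\Phi(\tilde W(\tau))$ for all small $\tau\geq0$. So $G=\tilde\Phi^{-1}\circ\Phi$ agrees with the smooth odd function $\tilde W\circ W^{-1}$ on an interval $[0,\delta)$. Its Taylor series at $0$ is therefore odd. Proposition \ref{prop-laplace} gives $\nu=\tilde\nu$.

If $g=\tilde g=0$, then $\mcr f=\Phi^{-1}(I)=\mcr\tilde f$, and so $f=\tilde f$.
\end{proof}

\begin{remark}
To determine $\nu$ we used one projection, and only near one end of its support. No assumption was made on the regularity of $f$ away from $\p\Omega$.
\end{remark}

\section{Homogeneous metal objects}\label{sec-metal}
Throughout this section we assume the hypotheses of Theorem \ref{thm-metal}. By Theorem \ref{thm-edge}, $\nu=\tilde\nu$. We first show that the two metal boundaries cannot cross.

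\begin{lemma}\label{lm-curves}
A component of $\p D$ and a component of $\p\tilde D$ are either equal or disjoint.
\end{lemma}
\begin{proof}
It suffices to show that $\p D\subset\tilde\Gamma$, since each component of $\p D$ is then one of the disjoint Jordan curves forming $\tilde\Gamma$. Suppose not. As $\p D$ contains no segment, it has an open arc that has nonzero curvature and is disjoint from $\tilde\Gamma$. Write the tangent lines of this arc as $(s_0(\phi),\phi)$, for $\phi$ in an interval $J$.

By Sard's theorem we may shrink $J$ so that $\pm\theta$ are regular values of the Gauss maps of $\Gamma$ and $\tilde\Gamma$ for all $\phi\in J$. The tangent lines of $\Gamma$ and $\tilde\Gamma$ with these normals are then $(s_i(\phi),\phi)$, $i=0,\dots,l$. The functions $s_i$ are smooth, and the contact points are
\[
p_i=s_i\theta+s_i'\theta^\perp .
\]
For $i\neq0$ we have $p_i\neq p_0$, so the zeros of $s_i-s_0$ are simple and hence isolated. We can therefore fix $\phi\in J$ such that the line $(s_0(\phi),\phi)$ is tangent to $\Gamma\cup\tilde\Gamma$ only at $p=p_0(\phi)$, and such that $I(s,\phi)=\tilde I(s,\phi)$ for almost every $s$.

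Let $L_t$ be the parallel lines of Section \ref{sec-tangent}. Since $L_0$ is transversal to $\tilde\Gamma$, the function $\tilde I(L_t)$ is smooth near $t=0$. Near $p$ we have $f=\psi(1-\chi_D)$ with $\psi$ smooth and $0\le\psi(p)\le M$. Lemma \ref{lm-chord} gives, uniformly in $m$,
\[
\mcr\mu(L_t,m)=\mcr\mu(L_0,m)\pm2\sqrt{2/|\kappa|}\,\big(k(m)-m\psi(p)\big)\sqrt{t_+}+O(|t|).
\]
The sign depends only on the side of the curve on which $D$ lies. By (A2), $k(m)-m\psi(p)>0$. Hence
\[
I(L_t)=I(L_0)+c\sqrt{t_+}+O(|t|)\qquad\text{with }c\neq0 .
\]
This cannot agree almost everywhere with a smooth function of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-metal}]
View $g-\tilde g$ as a function of $x$ with values in $L^\infty(\nu)$. It is locally constant off $\p D\cup\p\tilde D$, which by Lemma \ref{lm-curves} is a finite union of disjoint smooth Jordan curves. Let $\Sigma$ be the union of those curves across which it jumps.

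If $\Sigma$ is empty, then $g=\tilde g$ almost everywhere. This gives $D=\tilde D$, and $k=\tilde k$ when $D\neq\emptyset$. It also gives $\Phi_L=\tilde\Phi_L$ for almost every $L$, so $\mcr f=\mcr\tilde f$ and $f=\tilde f$. It remains to rule out $\Sigma\neq\emptyset$.

Suppose that $\Sigma\neq\emptyset$, and let $C$ be its convex hull. Then $g=\tilde g$ almost everywhere outside $C$. As before, $\mcr f=\mcr\tilde f$ on almost every line missing $C$. The support theorem gives $f=\tilde f$, and hence $\mu=\tilde\mu$, almost everywhere outside $C$.

Almost every $\phi$ has the following three properties.
\begin{enumerate}
\item It is good for $\Sigma$.
\item For almost every $s$, the data agree on the line $(s,\phi)$, and $\mu=\tilde\mu$ almost everywhere on the part of this line outside $C$.
\item The function $\mcr f(\cdot,\phi)$ is continuous.
\end{enumerate}
The last property holds when $\pm\theta$ are regular values of the Gauss map of $\Gamma$, since every line with this normal then meets $\Gamma$ in a finite set. Fix such a $\phi$. Let $L_0$ be the supporting line of $C$, let $p$ be its contact point, and let $\ell(t)$ be the length of the chord $L_t\cap C$. On the inner side near $p$, the functions $g$ and $\tilde g$ are constant in $x$ and different from each other.

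Suppose that the inner side lies in $D$ but not in $\tilde D$. For almost every small $t>0$, assumption (A2) gives
\[
\mcr\mu(L_t,m)-\mcr\tilde\mu(L_t,m)=\int_{L_t\cap C}\big(k(m)-m\tilde f\big)\geq\ell(t)\big(k(m)-Mm\big)>0 .
\]
Then $I(L_t)<\tilde I(L_t)$, which is impossible. The case with $D$ and $\tilde D$ interchanged is excluded in the same way. So the inner side lies in $D\cap\tilde D$, and $k\neq\tilde k$ in $L^\infty(\nu)$.

It follows that $g\neq\tilde g$ throughout $D\cup\tilde D$, so $D\cup\tilde D\subset C$. Since $p\in\overline D$, the line $L_0$ is the supporting line of $D$ with outer normal $\theta$. Moreover $f=\tilde f=0$ on the chord. Equality of the data now reads
\[
\int e^{-m\mcr f(L_t)}\big(e^{-k(m)\ell(t)}-e^{-\tilde k(m)\ell(t)}\big)\,d\nu(m)=0
\]
for almost every small $t>0$. Dividing by $\ell(t)$ and letting $t\to0$, we get
\[
H(\mcr f(L_0))=0,\qquad\text{where }H(z)=\int e^{-mz}\big(k(m)-\tilde k(m)\big)\,d\nu(m).
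\]
The function $H$ is entire and not identically zero. So it has finitely many zeros in the bounded range of $\mcr f$. Since this holds for almost every $\phi$, it contradicts (A3).
\end{proof}

\section{Examples of non-uniqueness}\label{sec-ex}
We show that the genericity in Theorem \ref{thm-generic} and the assumption (A1) in Theorem \ref{thm-edge} cannot simply be omitted.

\subsection{Smooth radial objects}
Let $f$ and $g$ be smooth and radial in $x$, and let them vanish for $|x|\geq1$. Then $I$ is a smooth even function of $s$ alone, equal to $1$ for $|s|\geq1$. For any spectrum $\tilde\nu$, the function $b=\tilde\Phi^{-1}\circ I$ is smooth, even and supported in $[-1,1]$. So $b=\mcr\tilde f$ for a smooth radial $\tilde f$ supported in the closed unit disk, and $(\tilde\nu,\tilde f,0)$ has the same data as $(\nu,f,g)$.

If $\mu$ is non-increasing in $|x|$, then $b$ is non-increasing in $|s|$, and \eqref{eq-abel} gives $\tilde f\geq0$. Thus even for nonnegative objects, neither the spectrum nor the presence of a second material can be detected in this case.

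\subsection{Edges of finite smoothness}
Let $f$ be the characteristic function of the unit disk, and let $g=0$. Given an integer $n\ge1$, take two different spectra with the same moments up to order $2n+1$. Then $G=\tilde\Phi^{-1}\circ\Phi$ is real analytic on $\mbr$, with $G'>0$ and $G'(z)=1+O(z^{2n+1})$. Abel's formula, applied to $b(s)=G(2\sqrt{1-s^2})$, gives
\[
\tilde f(x)=\frac2\pi\int_0^{\pi/2}G'\big(2\sqrt{1-|x|^2}\,\sin\alpha\big)\,d\alpha,\qquad|x|<1 .
\]
Extended by zero, this function satisfies $\mcr\tilde f=G(\mcr f)$. So $(\tilde\nu,\tilde f,0)$ and $(\nu,f,0)$ have the same data. The density $\tilde f$ is positive and of class $C^n$ on the closed disk. Hence smoothness up to the boundary in (A1) cannot be replaced by any finite order of differentiability.

\begin{thebibliography}{99}

\bibitem{Ab}
S.~Abdurahman et al.
\newblock Beam hardening correction using cone beam consistency conditions.
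\newblock {\em IEEE Transactions on Medical Imaging}, 37:2266--2274, 2018.

\bibitem{AM}
R.~E. Alvarez and A.~Macovski.
\newblock Energy-selective reconstructions in X-ray computerised tomography.
\newblock {\em Physics in Medicine and Biology}, 21(5):733--744, 1976.

\bibitem{BT}
G.~Bal and F.~Terzioglu.
\newblock Uniqueness criteria in multi-energy CT.
\newblock {\em Inverse Problems}, 36(6):065006, 2020.

\bibitem{Bo}
R.~P. Boas.
\newblock {\em Entire functions}.
\newblock Academic Press, 1954.

\bibitem{CP}
X.~Chen and A.~Pananjady.
\newblock Signal recovery in the polychromatic computed tomography model: injectivity and complexity.
\newblock arXiv:2609.23040, 2026.

\bibitem{GD}
R.~Gu and A.~Dogand\v zi\'c.
\newblock Polychromatic X-ray CT image reconstruction and mass-attenuation spectrum estimation.
\newblock arXiv:1509.02193, 2015.

\bibitem{He}
S.~Helgason.
\newblock {\em The Radon transform}.
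\newblock Birkh\"auser, second edition, 1999.

\bibitem{HLO}
T.~Helin, M.~Lassas, and L.~Oksanen.
\newblock An inverse problem for the wave equation with one measurement and the pseudorandom source.
\newblock {\em Analysis \& PDE}, 5(5):887--912, 2012.

\bibitem{Ka}
A.~Katsevich.
\newblock Analysis of beam hardening streaks in tomography.
\newblock arXiv:2505.03095, 2025.

\bibitem{KLU}
Y.~Kurylev, M.~Lassas, and G.~Uhlmann.
\newblock Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations.
\newblock {\em Inventiones Mathematicae}, 212(3):781--857, 2018.

\bibitem{LFB}
Y.~Long, J.~A. Fessler, and J.~M. Balter.
\newblock Two-material decomposition from a single CT scan using statistical image reconstruction.
\newblock Presented at the AAPM meeting, 2011.

\bibitem{PUW}
B.~Palacios, G.~Uhlmann, and Y.~Wang.
\newblock Quantitative analysis of metal artifacts in X-ray tomography.
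\newblock {\em SIAM Journal on Mathematical Analysis}, 50(5):4914--4936, 2018.

\bibitem{PCS}
H.~S. Park, J.~K. Choi, and J.~K. Seo.
\newblock Characterization of metal artifacts in X-ray computed tomography.
\newblock {\em Communications on Pure and Applied Mathematics}, 70(11):2191--2217, 2017.

\bibitem{Po}
G.~P\'olya.
\newblock On an integral function of an integral function.
\newblock {\em Journal of the London Mathematical Society}, 1:12--15, 1926.

\bibitem{VG}
G.~Van Gompel et al.
\newblock Iterative correction of beam hardening artifacts in CT.
\newblock {\em Medical Physics}, 38(S1):S36--S49, 2011.

\bibitem{Wa}
Y.~Wang.
\newblock Identification of nonlinear beam-hardening effects in X-ray tomography.
\newblock {\em SIAM Journal on Mathematical Analysis}, 56(6):7290--7305, 2024.

\bibitem{WZ}
Y.~Wang and Y.~Zou.
\newblock Streak artifacts from nonconvex metal objects in X-ray tomography.
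\newblock {\em Pure and Applied Analysis}, 3(2):295--318, 2021.

\bibitem{WK}
J.~W. Webber and A.~Katsevich.
\newblock Microlocal analysis of non-linear artifacts in cone beam CT.
\newblock arXiv:2608.19233, 2026.

\bibitem{We}
H.~Weyl.
\newblock {\em The concept of a Riemann surface}.
\newblock Addison-Wesley, third edition, 1964.

\end{thebibliography}

\end{document}
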